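\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cOt}{\mathcal{O}^\times}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\hT}{\check{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\tchi}{\tilde{\chi}}
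\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{Ramified Satake isomorphisms for arbitrary characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kamgarpour and Schedler asked for a Satake isomorphism attached to a character of the compact torus of a split reductive $p$-adic group. When the residue field has at least five elements, we determine exactly which characters admit one. The existence half holds over every local field. Allowing representations of higher dimension, we obtain a Satake isomorphism for every character. Along the way we show that Roche's principal series types are types in every residue characteristic.
\end{abstract}

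\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem}
Fix a non-Archimedean local field $F$, with ring of integers $\cO$ and residue field $\Fq$ of characteristic $p$. Fix also a connected split reductive group $G$, taken over $\bZ$, with split maximal torus $T$, root system $\Delta$, Weyl group $W$ and dual torus $\hT$. For an irreducible smooth representation $\rho$ of a compact open subgroup $K$, we write
\[
\sH(G(F),K,\rho)=\End_{G(F)}\bigl(\ind_K^{G(F)}\rho\bigr)
\]
for its Hecke algebra. For the trivial representation of $G(\cO)$, this algebra is $\bC[\hT/W]$ by Satake's theorem \cite{Satake}. Now let $\chi:T(\cO)\to\bC^\times$ be a smooth character, with stabilizer $W_\chi\subseteq W$. The following problem was posed in \cite{KS}.

\begin{prob}\label{p:main}
Find a compact open subgroup $K$ with $T(\cO)\subseteq K\subseteq G(\cO)$, and a smooth character $\mu$ of $K$ extending $\chi$, such that $\sH(G(F),K,\mu)\simeq\bC[\hT/W_\chi]$.
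\end{prob}

In this paper we give a condition on the conductors of $\chi$ along the coroots which is sufficient for a solution over every $F$, and necessary when $q\geq5$. No assumption is made on $p$ or on the characteristic of $F$.

\subsection{History}
The case of $\GL_N$ is due to Howe \cite{Howe}. For general $G$, the character $\chi$ determines a Bernstein block $\sR_\chi$ whose center is $\bC[\hT/W_\chi]$ \cite{Bernstein}. Roche \cite{Roche98} constructed a type for this block, in the sense of Bushnell and Kutzko \cite{BK}, under restrictions on $p$. These were relaxed in \cite{KSgeom}.

Kamgarpour and Schedler \cite{KS} used Roche's type to solve Problem \ref{p:main} for \emph{strongly parabolic} characters. These are the $\chi$ for which $W_\chi$ is the Weyl group of a Levi subgroup $L\supseteq T$ and $\chi$ is trivial on the coroots of $L$; the last condition says that $\chi$ extends to $L(F)$. Their theorem excludes $p=2$ outside type $A$, $p=3$ in the exceptional types, and $p=5$ in type $E_8$. They suggested that strongly parabolic characters are the natural range of the problem.

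Later constructions of types also restrict $p$. The types of Kim and Yu \cite{KY} account for all blocks when $p\nmid|W|$ \cite{Fintzen}. The recent extensions of Roche's construction to unramified and quasi-split groups \cite{Li,Ricci} likewise leave out small primes. We know of no later work on Problem \ref{p:main} itself.

\subsection{Balanced characters}
For $\alpha\in\Delta$, put $\chi_\alpha=\chi\circ\alpha^\vee|_{\cOt}$ and let $a_\alpha$ be its conductor. Thus $a_\alpha=0$ if $\chi_\alpha=1$, and otherwise $a_\alpha$ is the least $a\geq1$ such that $\chi_\alpha$ is trivial on $1+\fp^a$. Put
\[
\Delta_\chi=\{\alpha\in\Delta\mid a_\alpha=0\},\qquad
\Delta_M=\Bigl\{\alpha\in\Delta\Bigm| \sum_{w\in W_\chi}w\alpha=0\Bigr\}.
\]
The set $\Delta_M$ is the root system of the smallest Levi subgroup $M\supseteq T$ whose Weyl group contains $W_\chi$.

\begin{definition}
The character $\chi$ is \emph{balanced} if the following two conditions hold.
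\begin{enumerate}
\item[(B1)] No root $\alpha\in\Delta_M$ has $a_\alpha=1$.
\item[(B2)] No root $\alpha$ with $a_\alpha$ odd is sent to $-\alpha$ by an element of $W_\chi$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{t:characters}
\begin{enumerate}
\item[(i)] Strongly parabolic characters are balanced.
\item[(ii)] If $p\nmid|W_\chi|$ and $\chi$ is balanced, then $\chi$ is strongly parabolic.
\item[(iii)] Suppose that $F$ is not a finite extension of $\bQ_2$. Then \textup{(B1)} implies \textup{(B2)}, and every character of $p$-power order is balanced.
\end{enumerate}
\end{theorem}

\begin{exam}\label{ex:SLN}
Let $G=\SL_N$ with $N\geq3$ odd, let $\eta$ be a character of $\cOt$ of order $N$, and let $\chi(\diag(t_1,\dots,t_N))=\prod_i\eta(t_i)^i$. This example of a nonparabolic character appears in \cite{Roche98,KS}. The group $W_\chi$ is generated by an $N$-cycle, so $\Delta_M=\Delta$, and the $\chi_\alpha$ are the nontrivial powers of $\eta$. Hence $\chi$ is balanced exactly when $N$ is a power of $p$.
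\end{exam}

\subsection{Satake isomorphisms}
Our main result is the following.

\begin{theorem}\label{t:main}
Let $F$ and $G$ be arbitrary.
\begin{enumerate}
\item[(i)] If $\chi$ is balanced, then Problem \ref{p:main} has a solution $(K,\mu)$. Moreover, $\ind_K^{G(F)}\mu$ lies in $\sR_\chi$, and the isomorphism is given by the action of the Bernstein center.
\item[(ii)] Let $q\geq5$. Suppose that $T(\cO)\subseteq K\subseteq G(\cO)$, that $\mu$ is a character of $K$ extending $\chi$, and that $\sH(G(F),K,\mu)$ is a commutative integral domain. Then $\chi$ is balanced.
\item[(iii)] For each $q\in\{2,3,4\}$, there are $F$, $G$ and an unbalanced $\chi$ for which Problem \ref{p:main} has a solution.
\end{enumerate}
In particular, for $q\geq5$, Problem \ref{p:main} has a solution if and only if $\chi$ is balanced.
\end{theorem}

Combining this with Theorem \ref{t:characters}, we obtain:

\begin{corollary}
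Problem \ref{p:main} has a solution for every strongly parabolic character, in every residue characteristic. If $q\geq5$ and $p\nmid|W|$, it has a solution for no other character.
\end{corollary}

So the suggestion of \cite{KS} is correct for large $p$. By Example \ref{ex:SLN}, it fails for $\SL_p$ with $p$ odd. The obstructions (B1) and (B2) come only from requiring $\mu$ to be one-dimensional:

\begin{theorem}\label{t:vector}
For all $F$, $G$ and $\chi$, there is an irreducible representation $\rho$ of $G(\cO)$ such that $\ind_{G(\cO)}^{G(F)}\rho$ lies in $\sR_\chi$ and the Bernstein center induces an isomorphism
\[
\bC[\hT/W_\chi]\simeq\sH(G(F),G(\cO),\rho).
\]
\end{theorem}

Under Roche's restrictions on $p$, Theorem \ref{t:vector} follows readily from his description of the Hecke algebra of his type. It is also close to results on Gelfand--Graev representations in \cite{BH,MP}. What is new here is that $p$ is arbitrary.

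\subsection{Types in every residue characteristic}
Choose a Borel subgroup $B=TU$, and put $c_\alpha=\max(a_\alpha,1)$. Roche's group $J$ is generated by $T(\cO)$ and the root subgroups of level $\lfloor c_\alpha/2\rfloor$ for $\alpha>0$ and $\lceil c_\alpha/2\rceil$ for $\alpha<0$.

\begin{theorem}\label{t:types}
For all $F$, $G$ and $\chi$, the character $\chi$ extends to a character $\mu^J$ of $J$ which is trivial on these root subgroups. The pair $(J,\mu^J)$ is a cover of $(T(\cO),\chi)$, and hence a type for $\sR_\chi$.
\end{theorem}

For small $p$, the function giving the levels need not be concave. We show that the failure is absorbed by the structure constants $2$ and $3$ in the commutator relations. We then prove the cover property by moving $J$ through the apartment one wall at a time, which needs only computations in $\SL_2$.

Families of covers indexed by generic points of an apartment, and the normalized operators between them, are used by Adler, Fintzen, Mishra and Ohara \cite{AFMO}, following Morris \cite{Morris} and Howlett and Lehrer \cite{HL}. We borrow this formalism in \S\ref{ss:walls} and \S\ref{ss:vector}.

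\subsection{Further directions}
For $q\leq4$ we do not classify the unbalanced characters for which Problem \ref{p:main} has a solution. In our examples for $q=2$ and $q=4$, the induced representation lies in $\sR_\chi$. In the example for $q=3$ it lies in another block with an isomorphic center. We do not know whether the criterion holds for $q=3$ once the block is prescribed.

\section{Balanced characters}\label{s:characters}

\subsection{Conventions}
Let $v$ be the normalized valuation of $F$, with $v(0)=\infty$, let $\varpi$ be a uniformizer, and let $\fp=\varpi\cO$. Write $G(\fp^r)$ for the $r$th congruence subgroup. Let $X^\vee$ be the cocharacter lattice, $N$ the normalizer of $T$, and $N_\chi$ the inverse image of $W_\chi$ in $N(\cO)$.

For each root $\alpha$, fix a standard homomorphism $\varphi_\alpha:\SL_2\to G$ over $\bZ$. It sends
\[
u^+(x)=\mat1x01,\qquad u^-(x)=\mat10x1,\qquad t(x)=\mat x00{x^{-1}},\qquad \mat0x{-x^{-1}}0
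\]
to $u_\alpha(x)$, $u_{-\alpha}(x)$, $\alpha^\vee(x)$ and $n_\alpha(x)$, respectively. Put $U_{\alpha,i}=u_\alpha(\fp^i)$. Structure constants are as in \cite{Steinberg}.

Put $d_\alpha=c_\alpha-1=\max(a_\alpha-1,0)$. We have $\chi_{-\alpha}=\chi_\alpha^{-1}$, and $\chi_{w\alpha}=\chi_\alpha$ for $w\in W_\chi$. If $\alpha\in\Delta_\chi$, then $s_\alpha\in W_\chi$, so $\Delta_\chi\subseteq\Delta_M$. Fix a $W_\chi$-invariant vector $x_0\in X^\vee\otimes\bR$ in general position. Then $\Delta_M=\{\alpha\mid\alpha(x_0)=0\}$.

\subsection{Conductors and commutators}
By a \emph{triple} we mean roots $\alpha\neq\pm\beta$ and $\gamma=i\alpha+j\beta$, with $i,j\geq1$ integers. Let $m$ be the ratio of the squared lengths of long and short roots in their irreducible component. Call the triple \emph{exceptional} if $m>1$, the roots $\alpha,\beta$ are short, and $\gamma$ is long. Inspection of the root systems of rank two gives the following.
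\begin{itemize}
\item If the triple is not exceptional, then $\gamma^\vee\in\bZ\alpha^\vee+\bZ\beta^\vee$. We put $\nu=0$.
\item If it is exceptional, then $m\gamma^\vee=i\alpha^\vee+j\beta^\vee$, and the factor in $U_\gamma$ of $[u_\alpha(x),u_\beta(y)]$ is $u_\gamma(\pm m x^iy^j)$. We put $\nu=v(m)$. If $m=2$, then $\alpha\perp\beta$ and $\gamma=\alpha+\beta$.
\end{itemize}

\begin{definition}
A function $f:\Delta\to\bZ$ is \emph{admissible} if for every triple
\begin{equation}\label{e:adm}
f(\gamma)\leq if(\alpha)+jf(\beta)+\nu.
\end{equation}
\end{definition}

\begin{lemma}\label{l:depth}
For every triple, $d_\gamma\leq\max(d_\alpha,d_\beta)+2\nu$. If equality holds and $\nu>0$, then $p=m=2$ and $d_\alpha=d_\beta=0$.
\end{lemma}

\begin{proof}
Put $d=\max(d_\alpha,d_\beta)$. The cases of a nonexceptional triple and of $\nu=\infty$ are clear. In the other cases $\chi_\gamma^m$ is trivial on $1+\fp^{d+1}$. If $m\neq p$, the $m$th power map is bijective on this group, so $d_\gamma\leq d$. If $m=p$, then $(1+\fp^r)^p=1+\fp^{r+\nu}$ for $r>\nu/(p-1)$. Therefore
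\[
d_\gamma\leq\max\bigl(d,\lfloor\nu/(p-1)\rfloor\bigr)+\nu,
\]
which gives both assertions.
\end{proof}

\begin{lemma}\label{l:quadratic}
If $\cOt$ has a character of order two with odd conductor $a\geq3$, then $F$ is a finite extension of $\bQ_2$ and $a=2v(2)+1$.
\end{lemma}

\begin{proof}
The character is nontrivial on the pro-$p$ group $1+\fp$, so $p=2$. Write $a=2r+1$. If $r<v(2)$, then $(1+y)^2\equiv1+y^2$ modulo $\fp^{2r+1}$ for $y\in\fp^r$, so squares fill up $(1+\fp^{2r})/(1+\fp^{2r+1})$. If $r>v(2)$, then $1+\fp^{2r}$ consists of squares. Both contradict the definition of $a$.
\end{proof}

\subsection{An invariant admissible function}

\begin{lemma}\label{l:sign}
Let $\chi$ be balanced. There is a $W_\chi$-invariant function $\varepsilon:\Delta\to\{0,\pm1\}$ with $\varepsilon(-\alpha)=-\varepsilon(\alpha)$ such that:
\begin{enumerate}
\item[(a)] $\varepsilon(\alpha)\neq0$ if and only if $a_\alpha$ is odd;
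\item[(b)] if $a_\alpha$ is odd and $\alpha\notin\Delta_M$, then $\varepsilon(\alpha)$ is the sign of $\alpha(x_0)$;
\item[(c)] if $\beta\in\Delta_\chi$, and $\alpha$ and $\gamma=\alpha+j\beta$ are roots in $\Delta_M$ with $a_\alpha=a_\gamma$ odd, then $\varepsilon(\alpha)=\varepsilon(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have to define $\varepsilon(\alpha)$ for $\alpha\in\Delta_M$ with $a_\alpha$ odd. By (B1), $a_\alpha\geq3$. Put $\eta_\alpha=\chi_\alpha^m$ if $\alpha$ is long, and $\eta_\alpha=\chi_\alpha$ if $\alpha$ is short. Choose one member from each pair $\{\eta,\eta^{-1}\}$ of distinct characters of $\cOt$. If $\eta_\alpha^2\neq1$, let $\varepsilon(\alpha)$ be $1$ or $-1$ according to whether $\eta_\alpha$ was chosen. By (B2), the remaining roots fall into pairs of distinct opposite $W_\chi$-orbits, to which we give opposite signs.

It remains to check (c), and we may assume $j\neq0$. If $\alpha$ and $\gamma$ have equal length, then $\gamma=s_\beta\alpha$ and we are done. Otherwise $\beta$ is short; let $\lambda$ be the long root and $\sigma$ the short root among $\alpha,\gamma$. Then $\sigma^\vee\in m\lambda^\vee+\bZ\beta^\vee$, so $\eta_\sigma=\chi_\sigma=\chi_\lambda^m=\eta_\lambda$. This proves (c) unless $\chi_\sigma^2=1$.

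Suppose $\chi_\sigma^2=1$. Then $p=2$, so squaring lowers the conductor of $\chi_\lambda$. As $a_\sigma=a_\lambda$, we must have $m=3$, and our roots span a component of type $G_2$ contained in $\Delta_M$. A root $\beta'$ of this component orthogonal to $\beta$ has $\chi_{\beta'}=\chi_\lambda^{\pm2}$. This character has order dividing $3$, so $a_{\beta'}\leq1$, and $\beta'\in\Delta_\chi$ by (B1). But then $s_\beta s_{\beta'}\in W_\chi$ sends $\alpha$ to $-\alpha$, contradicting (B2).
\end{proof}

\begin{proposition}\label{p:function}
Let $\chi$ be balanced. Then $f(\alpha)=(a_\alpha-\varepsilon(\alpha))/2$ is admissible, nonnegative and $W_\chi$-invariant, and $f(\alpha)+f(-\alpha)=a_\alpha$. If $f(\alpha)=0$, then either $\alpha\in\Delta_\chi$, or $a_\alpha=1$ and $\alpha(x_0)>0$.
\end{proposition}

\begin{proof}
Only admissibility needs proof. Take a triple with $\nu<\infty$. Up to interchanging $\alpha$ and $\beta$, there are three cases.

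\emph{Case 1: $f(\alpha),f(\beta)\geq1$.} Every root $\delta$ satisfies $\lfloor d_\delta/2\rfloor\leq f(\delta)\leq\lfloor d_\delta/2\rfloor+1$. Assuming $d_\alpha\geq d_\beta$, Lemma \ref{l:depth} gives
\[
f(\gamma)\leq\lfloor d_\alpha/2\rfloor+\nu+1\leq f(\alpha)+f(\beta)+\nu.
\]

\emph{Case 2: $f(\beta)=0$ and $a_\alpha\geq1$.} Here $d_\beta=0$, so $a_\gamma\leq a_\alpha+2\nu$ by Lemma \ref{l:depth}. If \eqref{e:adm} fails, then
\[
a_\gamma-\varepsilon(\gamma)\geq a_\alpha-\varepsilon(\alpha)+2\nu+2+2(i-1)f(\alpha).
\]
This forces $a_\gamma=a_\alpha+2\nu$, $\varepsilon(\alpha)=1$, $\varepsilon(\gamma)=-1$ and $(i-1)f(\alpha)=0$. Then $\alpha(x_0)\geq0$, $\beta(x_0)\geq0$ and $\gamma(x_0)\leq0$, so all three roots lie in $\Delta_M$. By (B1), $\beta\in\Delta_\chi$ and $a_\alpha\geq3$. Hence $i=1$, and $\nu=0$ by the equality case of Lemma \ref{l:depth}. This contradicts Lemma \ref{l:sign}(c).

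\emph{Case 3: $\alpha,\beta\in\Delta_\chi$.} Here $\gamma\in\Delta_M$ and $a_\gamma\leq2\nu+1$. If $a_\gamma\leq2\nu$, then $f(\gamma)\leq\nu$. Suppose $a_\gamma=2\nu+1$. By (B1), $\nu>0$, so $m=2$ by Lemma \ref{l:depth}. Then $\alpha\perp\beta$ and $s_\alpha s_\beta\gamma=-\gamma$, contradicting (B2).
\end{proof}

\subsection{Extension of $\chi$ to $N_\chi$}
The analogue of the next lemma for finite reductive groups is known; compare \cite{HK}.

\begin{lemma}\label{l:extend}
Every $\chi$ extends to a character $\tchi$ of $N_\chi$ such that $\tchi(n_\alpha(u))=1$ for all $\alpha\in\Delta_\chi$ and $u\in\cOt$.
\end{lemma}

\begin{proof}
Let $w\mapsto n_w$ be the Tits section. By \cite[Lemma 2.1.A]{LS},
\[
n_wn_{w'}=\prod_{\alpha\in\Lambda}\alpha^\vee(-1)\cdot n_{ww'},\qquad
\Lambda=\{\alpha>0\mid w^{-1}\alpha<0,\ (ww')^{-1}\alpha>0\}.
\]
Put $R(w)=\{\alpha>0\mid w^{-1}\alpha<0\}$. Then
\begin{equation}\label{e:inversions}
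R(w)\sqcup wR(w')=R(ww')\sqcup\Lambda\sqcup(-\Lambda).
\end{equation}
Let $g(\alpha)$ be $1$ or $\sqrt{-1}$ according to whether $\chi_\alpha(-1)$ is $1$ or $-1$. The function $g$ is $W_\chi$-invariant, and $g(\alpha)g(-\alpha)=\chi_\alpha(-1)$. By \eqref{e:inversions}, the formula $\xi(tn_w)=\chi(t)\prod_{\alpha\in R(w)}g(\alpha)$ defines a character of $N_\chi$.

For $\alpha\in\Delta_\chi$, the number $\epsilon(\alpha)=\xi(n_\alpha(u))$ is $\pm1$ and does not depend on $u$. It is unchanged if $\alpha$ is replaced by $-\alpha$ or by a $W_\chi$-conjugate. By \eqref{e:inversions} again, $w\mapsto\prod_{\alpha\in R(w)\cap\Delta_\chi}\epsilon(\alpha)$ is a character of $W_\chi$. Its value on $s_\alpha$ is $\epsilon(\alpha)$ for the simple roots $\alpha$ of $\Delta_\chi$, and hence for all $\alpha\in\Delta_\chi$. Its product with $\xi$ is the required extension.
\end{proof}

\subsection{Proof of Theorem \ref{t:characters}}
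A root which is negated by an element of $W_\chi$ lies in $\Delta_M$. If $\chi$ is strongly parabolic with Levi $L$, then $\Delta_M=\Delta_L\subseteq\Delta_\chi$. This proves (i).

For $\alpha\in\Delta_M$ we have $\sum_{w\in W_\chi}w\alpha^\vee=0$, so $\chi_\alpha^{|W_\chi|}=1$. If $p\nmid|W_\chi|$, this gives $a_\alpha\leq1$, and (B1) gives $\Delta_M\subseteq\Delta_\chi$. Then $W_\chi$ is the Weyl group of $M$, which proves (ii).

If $W_\chi$ negates $\alpha$, then $\chi_\alpha^2=1$. So the first part of (iii) follows from Lemma \ref{l:quadratic}. The second part follows because a character of conductor $1$ has order prime to $p$. \qed

\section{Types and Satake isomorphisms}

\subsection{Decomposed subgroups}
Let $f$ be admissible and let $\Delta^+$ be any positive system. By the commutator formula, $U_f^\pm=\prod_{\alpha\in\Delta^\pm}U_{\alpha,f(\alpha)}$ is a group, and the factors may be taken in any order. The following is a variant of \cite[6.4.9]{BT}.

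\begin{lemma}\label{l:group}
Let $f$ be admissible. Let $S\subseteq N(\cO)$ be an open subgroup preserving $f$, and let $\xi$ be a smooth character of $S$. Suppose that each root $\alpha$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $r=f(\alpha)+f(-\alpha)$ is positive, and $\alpha^\vee(1+\fp^r)\subseteq\ker\xi$;
\item[(b)] $f(\alpha)=f(-\alpha)=0$, and $n_\alpha(u)\in\ker\xi$ for all $u\in\cOt$.
\end{enumerate}
Then $U_f^+U_f^-S$ is a compact open subgroup which does not depend on $\Delta^+$. It has a unique character which extends $\xi$ and is trivial on every $U_{\alpha,f(\alpha)}$.
\end{lemma}

\begin{proof}
Let $L_\alpha$ be generated by $U_{\alpha,f(\alpha)}$ and $U_{-\alpha,f(-\alpha)}$. Then $L_\alpha S=U_{\alpha,f(\alpha)}U_{-\alpha,f(-\alpha)}S$. In case (a), this is the triangular factorization of matrices in $\SL_2(F)$ with diagonal entries in $1+\fp^r$ and off-diagonal entries in $\fp^{f(\pm\alpha)}$. In case (b), an element of $\SL_2(\cO)$ has a unit in its lower right corner, possibly after right multiplication by $\mat01{-1}0$, and the same factorization applies.

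Now let $\alpha$ be simple in $\Delta^+$. Let $U'$ and $U''$ be the products defining $U_f^+$ and $U_f^-$, with the factors for $\pm\alpha$ omitted. Both are normalized by $L_\alpha$, so $U_f^+U_f^-S=U'U''L_\alpha S$. The right side is the same for $\Delta^+$ and $s_\alpha\Delta^+$. Thus $U_f^+U_f^-S$ is independent of $\Delta^+$. It is therefore stable under left multiplication by $S$ and by every $U_{\alpha,f(\alpha)}$, so it is a group.

The same argument shows that $U_f^+U_f^-\ker\xi$ is a group, and it is normalized by $S$. It meets $S$ in $\ker\xi$, since $U_f^+U_f^-\cap N(F)=1$. This gives the character.
\end{proof}

Call $f$ \emph{tight} if it is admissible and $f(\alpha)+f(-\alpha)=c_\alpha$ for all $\alpha$. For tight $f$, Lemma \ref{l:group} with $(S,\xi)=(T(\cO),\chi)$ gives a group and a character $(J_f,\mu_f)$. We have $J_f=U_f^+T(\cO)U_f^-$ for every positive system.

Let $\sH$ be the Hecke algebra of $G(F)$. Let $e_f\in\sH$ be the idempotent projecting onto the vectors on which $J_f$ acts by $\mu_f$, so that $\sH e_f\simeq\ind_{J_f}^{G(F)}\mu_f$. As a measure, $e_f=e_f^+e_\chi e_f^-$, where $e_f^\pm$ averages over $U_f^\pm$ and $e_\chi$ is the projector attached to $\chi$. If $f,g,h$ are tight and $f\leq g\leq h$ on some positive system, then $e_g^+e_\chi$ is absorbed by $e_f$ and $e_g^-$ by $e_h$. Hence
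\begin{equation}\label{e:between}
e_fe_ge_h=e_fe_h.
\end{equation}

\subsection{Crossing walls}\label{ss:walls}
The \emph{walls} of a root $\alpha$ are the hyperplanes in $X^\vee\otimes\bR$ on which $d_\alpha/2+\alpha$ takes an integer value. A point on no wall is \emph{generic}. For generic $x$, put
\[
f_x(\alpha)=\lceil d_\alpha/2+\alpha(x)\rceil.
\]
By Lemma \ref{l:depth}, $d_\gamma/2+\gamma(x)\leq if_x(\alpha)+jf_x(\beta)+\nu$ for every triple. Also $f_x(\alpha)+f_x(-\alpha)=d_\alpha+1$. So $f_x$ is tight, and we write $J_x$, $\mu_x$ and $e_x$ for the associated objects. Roche's group is $J_x$ for $x$ small and strictly antidominant.

Conjugation by $\lambda(\varpi)$, for $\lambda\in X^\vee$, takes $e_x$ to $e_{x+\lambda}$. Conjugation by a lift in $N_\chi$ of $w\in W_\chi$ takes $e_x$ to $e_{wx}$. Applying \eqref{e:between} to a positive system on which $z-x$ is nonnegative, we get
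\begin{equation}\label{e:gallery}
e_xe_ye_z=e_xe_z\quad\text{if no wall separates $y$ from both $x$ and $z$.}
\end{equation}

\begin{proposition}\label{p:wall}
Let $x$ and $y$ be generic points separated by exactly one wall. Let $\alpha$ be the root with $f_y(\alpha)=f_x(\alpha)-1$, and put $k=f_y(\alpha)$.
\begin{enumerate}
\item[(i)] If $\alpha\notin\Delta_\chi$, then $e_xe_ye_x=q^{-1}e_x$.
\item[(ii)] If $\alpha\in\Delta_\chi$, then $\tau=e_xn_\alpha(\varpi^k)e_x$ satisfies $e_xe_ye_x=\tau^2=q^{-1}e_x+(1-q^{-1})\tau$.
\end{enumerate}
In both cases, $e_xe_ye_x$ is invertible in $e_x\sH e_x$.
\end{proposition}

\begin{proof}
Factoring $e_y$ along a positive system containing $\alpha$ gives
\begin{equation}\label{e:sum}
e_xe_ye_x=q^{-1}\sum_{b\in\fp^k/\fp^{k+1}}e_xu_\alpha(b)e_x.
\end{equation}
The zero coset contributes $q^{-1}e_x$. Let $v(b)=k$, and note that $f_x(-\alpha)=d_\alpha-k$.

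Suppose $d_\alpha\geq1$. For $c\in\fp^{d_\alpha-k}$, the element
\[
u_\alpha(b)u_{-\alpha}(c)u_\alpha(-b)=\varphi_\alpha\begin{pmatrix}1+bc&-b^2c\\c&1-bc\end{pmatrix}
\]
lies in $J_x$, and $\mu_x$ takes the value $\chi_\alpha(1+bc)$ on it. Therefore $e_xu_\alpha(b)e_x=\chi_\alpha(1+bc)\,e_xu_\alpha(b)e_x$. Some $c$ makes this scalar different from $1$, so $e_xu_\alpha(b)e_x=0$.

Suppose $d_\alpha=0$. Then $u_{-\alpha}(-b^{-1})\in J_x$, and $n_\alpha(b)=u_{-\alpha}(-b^{-1})u_\alpha(b)u_{-\alpha}(-b^{-1})$. With $n=n_\alpha(\varpi^k)$, we get
\[
e_xu_\alpha(b)e_x=\chi_\alpha(b\varpi^{-k})\,e_xne_x.
\]
If $\chi_\alpha\neq1$, these terms sum to zero, which completes (i). If $\chi_\alpha=1$, they sum to $(q-1)\tau$. In this case $n$ acts on our family by the reflection in the wall between $x$ and $y$, so $ne_xn^{-1}=e_y$. Since $n^2=\alpha^\vee(-1)$, we obtain $\tau^2=e_xe_ye_x$. The quadratic relation shows that $\tau$ is invertible.
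\end{proof}

\subsection{Proof of Theorem \ref{t:types}}
Say that $e_xe_y$ is \emph{invertible} if some $b\in e_y\sH e_x$ satisfies $be_xe_y=e_y$ and $e_xe_yb=e_x$. Proposition \ref{p:wall}, applied to both $(x,y)$ and $(y,x)$, shows that this holds when a single wall separates $x$ and $y$. By \eqref{e:gallery} along a minimal gallery, it holds for all generic $x$ and $y$.

Hence $e_x\lambda(\varpi)e_x=e_xe_{x+\lambda}\lambda(\varpi)$ is invertible in $e_x\sH e_x$ for every $\lambda\in X^\vee$. Together with the decompositions of $J_x$, this verifies the definition of a cover \cite[Definition 8.1]{BK}. A cover of $(T(\cO),\chi)$ is a type for $\sR_\chi$ by \cite[Theorem 8.3]{BK}. \qed

\medskip
By \cite[Theorem 7.9]{BK}, the cover property also implies that for every smooth representation $V$, projection to the Jacquet module is a bijection
\begin{equation}\label{e:jacquet}
e_xV\xrightarrow{\ \sim\ }e_\chi V_U.
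\end{equation}
Put $I_\chi=\ind_{B(\cO)}^{G(\cO)}\chi$. This is the restriction to $G(\cO)$ of any principal series representation induced from an extension of $\chi$. The Jacquet module of such a representation is filtered by the $W$-conjugates of the inducing character, so $\dim e_xI_\chi=|W_\chi|$.

The function of Proposition \ref{p:function} need not come from a point $x$, so we need one more step.

\begin{proposition}\label{p:tight}
If $f$ is tight and $y$ is generic, then $\sH e_f\simeq\sH e_y$. In particular, $\ind_{J_f}^{G(F)}\mu_f$ lies in $\sR_\chi$, and $\dim e_fI_\chi=|W_\chi|$.
\end{proposition}

\begin{proof}
The isomorphism class of $\sH e_y$ does not depend on $y$. So we may choose $y$ and $z$ with $f_z\leq f\leq f_y$ on the positive roots. By \eqref{e:between}, $e_ze_fe_y=e_ze_y$, which has an inverse $b$. Put $A=e_fe_y$ and $A'=be_ze_f$. Then $A'A=e_y$, so $AA'$ is an idempotent of $e_f\sH e_f$.

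Evaluation at $1$ is a trace on $\sH$. The groups $J_f$ and $J_y$ have equal volume, because $\sum_\alpha f(\alpha)=\sum_\alpha f_y(\alpha)$. Hence the idempotent $e_f-AA'$ has trace $e_f(1)-e_y(1)=0$. It therefore vanishes, by an argument of Kaplansky \cite{Kaplansky}: the trace is positive and faithful on the reduced $C^*$-algebra of $e_f\sH e_f$, where every idempotent is similar to a self-adjoint one. Thus $A$ and $A'$ give mutually inverse isomorphisms.
\end{proof}

\subsection{The Satake transform}
Extend $\chi$ to a character $\dot\chi$ of $T(F)$ which is trivial on every $\lambda(\varpi)$; this extension is $W_\chi$-invariant. View $z\in\hT$ as an unramified character, and let $I(z)=\iota_B^G(\dot\chi z)$, with normalized induction. We use the following results of Bernstein; see \cite{Bernstein,Roche09}.
\begin{itemize}
\item The center of $\sR_\chi$ is $\bC[\hT]^{W_\chi}$, and a function $\phi$ acts on $I(z)$ by $\phi(z)$.
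\item For $z$ in a Zariski dense open set, $I(z)$ is irreducible, and $I(wz)\simeq I(z)$ for $w\in W_\chi$.
\item The representation $\Pi=\iota_B^G\bigl(\ind_{T(\cO)}^{T(F)}\chi\bigr)$ is a projective generator of $\sR_\chi$.
\end{itemize}

\begin{proposition}\label{p:criterion}
Let $\rho$ be an irreducible representation of an open subgroup $K\subseteq G(\cO)$ such that $P=\ind_K^{G(F)}\rho$ lies in $\sR_\chi$. Then $\Hom_K(\rho,I_\chi)\neq0$, and the following are equivalent:
\begin{enumerate}
\item[(a)] $\dim\Hom_K(\rho,I_\chi)=1$;
\item[(b)] the Bernstein center maps isomorphically onto $\sH(G(F),K,\rho)$;
\item[(c)] $\sH(G(F),K,\rho)$ is commutative.
\end{enumerate}
\end{proposition}

\begin{proof}
The representation $P$ is finitely generated and projective, so it embeds in some $\Pi^r$. Also $\Pi$ embeds in $\prod_zI(z)$. Thus the maps $P\to I(z)$ separate the points of $P$. Since $\Hom_{G(F)}(P,I(z))=\Hom_K(\rho,I_\chi)$ for every $z$, this space is nonzero.

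Assume (a). An endomorphism $h$ of $P$ acts on the line $\Hom_{G(F)}(P,I(z))$ by a scalar $\mathcal S h(z)$. This is a regular function of $z$, because the action of $G(F)$ on the space $I_\chi$ depends algebraically on $z$. It is $W_\chi$-invariant, because $I(wz)\simeq I(z)$ generically. The map $\mathcal S$ is injective by the separation property, and its composite with the action of the center is the identity of $\bC[\hT]^{W_\chi}$. This proves (b), which implies (c).

Finally, if $I(z)$ is irreducible, then $\Hom_{G(F)}(P,I(z))$ is a finite-dimensional simple module over $\End_{G(F)}(P)$, since $P$ is projective. So (c) implies (a).
\end{proof}

\subsection{Proof of Theorem \ref{t:vector}}\label{ss:vector}
We work in a small $W$-stable ball about $0$ which meets only walls through $0$. For generic $x$ in this ball, $J_x\subseteq G(\cO)$. Call a wall \emph{singular} if it belongs to a root in $\Delta_\chi$. Put $\theta_{x,y}=q^{r/2}e_xe_y$, where $r$ is the number of walls separating $x$ and $y$. We claim that
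\begin{equation}\label{e:theta}
\theta_{x,y}\theta_{y,z}=\theta_{x,z}\quad\text{if no singular wall separates $y$ from both $x$ and $z$.}
\end{equation}
Using a minimal gallery from $y$ to $z$, we may assume that one wall separates $y$ and $z$. If it does not separate $x$ and $y$, then \eqref{e:gallery} applies. If it does, then it is not singular. In that case $\theta_{x,y}=\theta_{x,z}\theta_{z,y}$ by \eqref{e:gallery}, and $\theta_{z,y}\theta_{y,z}=e_z$ by Proposition \ref{p:wall}(i). This proves the claim.

Now fix $x$ strictly antidominant, so that $J_x=J$. For $w\in W_\chi$, let $\ell(w)$ be the number of singular walls separating $x$ and $wx$. Then $W_\chi$ is the semidirect product of the Weyl group of $\Delta_\chi$ and the subgroup where $\ell=0$. Take $\tchi$ as in Lemma \ref{l:extend}. For a lift $n\in N_\chi$ of $w$, put
\[
\dot w=\tchi(n)^{-1}ne_\chi,\qquad h_w=\theta_{x,wx}\,\dot w.
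\]
The map $w\mapsto\dot w$ is well defined and multiplicative. By \eqref{e:theta},
\begin{equation}\label{e:braid}
h_wh_{w'}=h_{ww'}\quad\text{if }\ell(ww')=\ell(w)+\ell(w').
\end{equation}

Let $s$ be a simple reflection of $\Delta_\chi$. Choose a generic $y$, separated from $x$ by no singular wall, such that only the wall of $s$ separates $y$ from $sy$. By \eqref{e:theta}, $h_s=\theta_{x,y}(\theta_{y,sy}\dot s)\theta_{y,x}$ and $\theta_{y,x}\theta_{x,y}=e_y$. The middle factor is $q^{1/2}\tau$, with $\tau$ the element of Proposition \ref{p:wall}(ii) at $y$. Therefore
\begin{equation}\label{e:quadratic}
h_s^2=e_x+(q^{1/2}-q^{-1/2})h_s.
\end{equation}

Let $\sH_0$ be the subalgebra of $e_x\sH e_x$ of functions supported on $G(\cO)$. Each $h_w$ is invertible and is supported on $JnJ$. These double cosets are distinct, because $J$ lies in the Iwahori subgroup attached to $B$. So the $h_w$ are linearly independent.

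For an irreducible representation $\sigma$ of $G(\cO)$, let $m_\sigma=\dim e_x\sigma$, and let $m'_\sigma$ be the multiplicity of $\sigma$ in $I_\chi$. Applying \eqref{e:jacquet} to $\ind_{G(\cO)}^{G(F)}\sigma$ shows that averaging over $U(\cO)$ is injective on $e_x\sigma$. Hence $m_\sigma\leq m'_\sigma$, and
\[
|W_\chi|\leq\dim\sH_0=\sum_\sigma m_\sigma^2\leq\sum_\sigma m_\sigma m'_\sigma=\dim e_xI_\chi=|W_\chi|.
\]
So the $h_w$ form a basis of $\sH_0$, and $m'_\sigma=m_\sigma$ whenever $m_\sigma\neq0$.

By \eqref{e:braid} and \eqref{e:quadratic}, the element $\sum_wq^{\ell(w)/2}h_w$ spans a left ideal of $\sH_0$. This one-dimensional module is $e_x\rho$ for some irreducible $\rho$, and then $m'_\rho=m_\rho=1$. The representation $\ind_{G(\cO)}^{G(F)}\rho$ is a summand of $\sH e_x$, so it lies in $\sR_\chi$. Proposition \ref{p:criterion} completes the proof. \qed

\subsection{The subgroup $K$ and the proof of Theorem \ref{t:main}(i)}\label{ss:K}
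Let $\chi$ be balanced, and take $f$ from Proposition \ref{p:function}. Lemma \ref{l:group} applies with $(S,\xi)=(N_\chi,\tchi)$. It gives a group
\[
K=U_f^+U_f^-N_\chi,\qquad T(\cO)\subseteq K\subseteq G(\cO),
\]
and a character $\mu$ of $K$ extending $\chi$.

Choose $B$ so that every root with $\alpha(x_0)>0$ is positive. Define $g$ to be $1$ on the negative roots of $\Delta_\chi$, and equal to $f$ elsewhere. Then $g\geq f\geq0$, and $g\geq1$ on all negative roots. The function $g$ is tight. Indeed, \eqref{e:adm} needs checking only when $\gamma$ is a negative root of $\Delta_\chi$; then $\alpha$ or $\beta$ is negative, so the right side is at least $1$.

We have $J_g\subseteq K$ and $\mu|_{J_g}=\mu_g$. By Proposition \ref{p:tight}, $\ind_K^{G(F)}\mu$ lies in $\sR_\chi$. The group $J_g$ lies in the Iwahori subgroup attached to $B$, so the double cosets $B(\cO)nJ_g$, for $n\in N_\chi/T(\cO)$, are distinct. Each supports a nonzero function in $e_gI_\chi$, because $J_g$ is decomposed with respect to $n^{-1}Bn$. As $\dim e_gI_\chi=|W_\chi|$, these functions span $e_gI_\chi$.

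Since $N_\chi\subseteq K$, all these functions are supported on the single double coset $B(\cO)K$. Thus $\dim\Hom_K(\mu,I_\chi)\leq1$, and Proposition \ref{p:criterion} finishes the proof. \qed

\section{Necessity of the conditions}

Until \S\ref{ss:small}, we assume that $q\geq5$ and that $(K,\mu)$ is as in Theorem \ref{t:main}(ii). We put $P=\ind_K^{G(F)}\mu$.

\subsection{Recollections on coprime action}
Let a finite group $A$ of order prime to $p$ act on a profinite group, and let $R$ be a closed $A$-stable pro-$p$ subgroup. We use three standard consequences of the Schur--Zassenhaus theorem.
\begin{enumerate}
\item[(C1)] Every $A$-stable coset of $R$ contains a fixed point.
\item[(C2)] An $A$-invariant smooth character of $R$ is determined by its restriction to $R^A$.
\item[(C3)] All complements to $R$ in $R\rtimes A$ are conjugate.
\end{enumerate}

Let $T_q\subseteq T(\cO)$ be the Teichm\"uller lift of $T(\Fq)$, and put $Z_\alpha=T_q\cap\ker\alpha$. No root is trivial on $T_q$. Moreover,
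\begin{equation}\label{e:separate}
\text{no root $\beta\neq\pm\alpha$ is trivial on $Z_\alpha$.}
\end{equation}
To see this, take $\lambda=\beta^\vee$ if $\beta\perp\alpha$, and $\lambda=2\beta^\vee-\langle\alpha,\beta^\vee\rangle\alpha^\vee$ otherwise. Then $\langle\alpha,\lambda\rangle=0$ and $\langle\beta,\lambda\rangle\in\{1,2,3\}$, while $q-1\geq4$.

We also note that every element of $\Fq$ is a sum of two squares. So an additive subgroup of $\Fq$ which is stable under multiplication by squares is either $0$ or $\Fq$.

\subsection{Relevant Borel subgroups}
For a Borel subgroup $B_1=gBg^{-1}$ over $F$, let $\pi_{B_1}:B_1\to T$ be the canonical projection $gtug^{-1}\mapsto t$. Say that $B_1$ \emph{carries} a character $\chi'$ of $T(\cO)$ if $\mu=\chi'\circ\pi_{B_1}$ on $K\cap B_1(F)$. By Mackey's formula, $\dim\Hom_K(\mu,I_{\chi'})$ is the number of $K$-conjugacy classes of Borel subgroups carrying $\chi'$.

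Call $B_1$ \emph{relevant} if $\mu$ is trivial on the intersection of $K$ with the unipotent radical of $B_1$. This holds exactly when $B_1$ carries some character.

\begin{lemma}\label{l:relevant}
\begin{enumerate}
\item[(i)] Every Borel subgroup containing $T$ is relevant, and $P$ lies in $\sR_\chi$.
\item[(ii)] If $B_1$ is relevant, then $\pi_{B_1}(K\cap B_1(F))=T(\cO)$.
\item[(iii)] $N_\chi\subseteq K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion of (i) follows from (C2) for $A=T_q$. Thus $wBw^{-1}$ carries $w^{-1}\chi$ for every $w\in W$. In particular, $P$ has a nonzero map to $I(z)$. Since $\End(P)$ has no nontrivial idempotents, $P$ lies in a single block, which must be $\sR_\chi$.

It follows that only $W$-conjugates of $\chi$ can be carried. By Proposition \ref{p:criterion}, applied to these conjugates, each is carried by exactly one $K$-conjugacy class. So every relevant Borel subgroup is $K$-conjugate to one containing $T$, which proves (ii).

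For $n\in N_\chi$, both $B$ and $nBn^{-1}$ carry $\chi$. Hence $n=kb$ with $k\in K$ and $b\in B(\cO)$. The groups $T_q$ and $bT_qb^{-1}=k^{-1}T_qk$ are both complements to the normal Sylow pro-$p$ subgroup of $K\cap B(F)$. By (C3), after changing $k$ we may assume that $b$ normalizes $T_q$. The unipotent component of $b$ then centralizes $T_q$, so it is trivial. Thus $b\in T(\cO)$ and $n\in K$.
\end{proof}

\subsection{Reduction to $\SL_2$}
For a root $\alpha$, put $K_\alpha=\{k\in\SL_2(\cO)\mid\varphi_\alpha(k)\in K\}$ and $\mu_\alpha=\mu\circ\varphi_\alpha$. Let $H_\alpha$ be the image of $K_\alpha$ in $\SL_2(\Fq)$. The group $K_\alpha$ contains $t(\cOt)$, on which $\mu_\alpha$ is given by $\chi_\alpha$.

\begin{lemma}\label{l:rankone}
\begin{enumerate}
\item[(i)] Let $g\in\SL_2(\cO)$, and suppose that $\mu_\alpha$ is trivial on $K_\alpha\cap gu^+(\cO)g^{-1}$. Then for every $u\in\cOt$, the group $K_\alpha$ contains an element $g\mat ux0{u^{-1}}g^{-1}$.
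\item[(ii)] Every irreducible constituent of $\ind_{K_\alpha}^{\SL_2(\cO)}\mu_\alpha$ has a nonzero vector fixed by $u^+(\cO)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L\supseteq T$ be the Levi subgroup with roots $\pm\alpha$, and let $Q=LV$ be a parabolic subgroup with Levi factor $L$. We omit $F$ from the notation for groups of points. Every coset of $K\cap V$ in $K\cap Q$ is stable under $Z_\alpha$, which is central in $L$. By (C1) and \eqref{e:separate}, each such coset meets $L$. Hence
\begin{equation}\label{e:levi}
K\cap Q=(K\cap L)(K\cap V).
\end{equation}
Also $\mu$ is trivial on $K\cap V$, by Lemma \ref{l:relevant}(i).

In the situation of (i), let $B_1$ be the conjugate of the Borel subgroup $TU_\alpha V$ by $\varphi_\alpha(g)$. By \eqref{e:levi}, $B_1$ is relevant. By Lemma \ref{l:relevant}(ii) and \eqref{e:levi}, the group $K\cap L\cap B_1$ projects onto $T(\cO)$. An element lying over $\alpha^\vee(u)$ has the required form.

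For (ii), let $\sigma$ be an irreducible constituent of $\ind_{K\cap L}^{L(\cO)}\mu$, and let $\pi$ be an irreducible quotient of $\ind_{L(\cO)}^{L(F)}\sigma$. Then $\pi$ contains $\mu|_{K\cap L}$. By \eqref{e:levi}, $\iota_Q^G\pi$ contains a $\mu$-eigenvector supported on $QK$. Since $P$ lies in $\sR_\chi$, the representation $\pi$ is not supercuspidal. So it embeds in a principal series representation of $L$, and $\sigma$ has a nonzero vector fixed by $U_{\alpha,0}$.

The space of such vectors is stable under $T(\cO)$, and $L(\cO)=\varphi_\alpha(\SL_2(\cO))T(\cO)$. Hence these vectors generate $\sigma$ under $\SL_2(\cO)$. This proves (ii), because $\ind_{K\cap L}^{L(\cO)}\mu$ pulls back to $\ind_{K_\alpha}^{\SL_2(\cO)}\mu_\alpha$.
\end{proof}

\subsection{Proof of (B1)}

\begin{lemma}\label{l:tame}
If $a_\alpha=1$, then $H_\alpha$ contains exactly one of $u^+(\Fq)$ and $u^-(\Fq)$.
\end{lemma}

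\begin{proof}
Write $H=H_\alpha$. By (C2) for the Teichm\"uller torus of $\SL_2$, the character $\mu_\alpha$ is trivial on $K_\alpha\cap\SL_2(\fp)$. So it descends to a character $\bar\mu$ of $H$. Likewise, $\bar\mu$ is trivial on $H\cap u^+(\Fq)$. Put $Y=\ind_H^{\SL_2(\Fq)}\bar\mu$.

For $z\in\mathbb P^1(\Fq)$, let $U_z$ be the unipotent radical of the stabilizer of $z$. For a representation $E$ of $\SL_2(\Fq)$, put
\[
\Theta(E)=\sum_z\sum_{1\neq u\in U_z}\tr(u\mid E)=(q+1)\bigl(q\dim E^{u^+(\Fq)}-\dim E\bigr).
\]
If $E$ is irreducible and not cuspidal, the pair $(\dim E,\dim E^{u^+(\Fq)})$ is one of
\[
(1,1),\qquad (q,1),\qquad ((q+1)/2,1),\qquad (q+1,2).
\]
So $\Theta(E)\geq0$, with equality only for the Steinberg representation. By Lemma \ref{l:rankone}(ii), $Y$ has no cuspidal constituent. It shares a constituent with the principal series of $\chi_\alpha\neq1$, which does not contain the Steinberg representation. Thus $\Theta(Y)>0$. On the other hand,
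\[
\Theta(Y)=[\SL_2(\Fq):H]\sum_z\ \sum_{1\neq u\in H\cap U_z}\bar\mu(u).
\]
The inner sum is $-1$ if $\bar\mu$ is nontrivial on $H\cap U_z$. So for some $z$, the group $H\cap U_z$ is nontrivial and $\bar\mu$ is trivial on it. By Lemma \ref{l:rankone}(i), $H\cap U_z$ is stable under multiplication by all squares. Therefore $U_z\subseteq H$.

If $H$ moved $z$, it would contain two distinct groups $U_z$, and so would equal the perfect group $\SL_2(\Fq)$. This is impossible, since $\bar\mu\neq1$. Thus $H$ fixes $z$. As $H$ contains the diagonal torus, $z$ is $0$ or $\infty$.
\end{proof}

Let $\bar K$ be the image of $K$ in $G(\Fq)$, and put $\Psi=\{\beta\in\Delta\mid U_\beta(\Fq)\subseteq\bar K\}$. By Lemma \ref{l:relevant}(iii), $\Psi$ is stable under $W_\chi$.

\begin{lemma}\label{l:Psi}
\begin{enumerate}
\item[(i)] $\beta\in\Psi$ if and only if $u^+(\Fq)\subseteq H_\beta$.
\item[(ii)] Let $\beta\neq\pm\gamma$ lie in $\Psi$. If a root $\delta$ occurs in their commutator formula with a coefficient prime to $p$, then $\delta\in\Psi$.
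\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\beta\in\Psi$ and $x\in\cO$. The elements of $K$ congruent to $u_\beta(x)$ modulo $\fp$ form a $Z_\beta$-stable coset of $K\cap G(\fp)$. By (C1), it contains a fixed point $u_\beta(x)g$, with $g\in G(\fp)$. The Iwahori factorization and \eqref{e:separate} give $g\in\varphi_\beta(\SL_2(\fp))T(\cO)$. Hence the reduction of $u^+(x)$ lies in $H_\beta$. The converse is clear.

(ii) Choose a positive system containing $\beta$ and $\gamma$, and list its roots $\delta_1,\delta_2,\dots$ by nondecreasing height. Let $V_k=\prod_{l\geq k}U_{\delta_l}(\Fq)$. Suppose that $u_{\delta_k}(x)v\in\bar K$, with $v\in V_{k+1}$. Its coset modulo $\bar K\cap V_{k+1}$ is stable under $Z_{\delta_k}$. By (C1) and \eqref{e:separate}, this coset contains $u_{\delta_k}(x)$. By induction, all root factors of an element of $\bar K\cap V_1$ lie in $\bar K$. Applying this to $[u_\beta(1),u_\gamma(1)]$ shows that $\bar K\cap U_\delta(\Fq)$ is nontrivial. Being stable under $T_q$, it is all of $U_\delta(\Fq)$.
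\end{proof}

Now let $a_\alpha=1$. By Lemmas \ref{l:tame} and \ref{l:Psi}(i), we may choose the sign of $\alpha$ so that $\alpha\in\Psi$ and $-\alpha\notin\Psi$. The vector $x=\sum_{\gamma\in\Psi}\gamma^\vee$ is fixed by $W_\chi$, and
\[
\alpha(x)=2+\sum_{\gamma\in\Psi\setminus\{\alpha\}}\langle\alpha,\gamma^\vee\rangle.
\]
We claim that each $\alpha$-string makes a nonnegative contribution to the last sum.

If the first root $\gamma$ of the string lies in $\Psi$, then so does the whole string, since each later member occurs with coefficient $\pm1$ in $[u_\gamma,u_\alpha]$. The contribution is then $0$. Otherwise, a negative term can come only from the second root $\gamma$ of a string of four roots in type $G_2$, and this term is $-1$. The roots $\gamma+\alpha$ and $\gamma+2\alpha$ occur in $[u_\gamma,u_\alpha]$ with coefficients $\pm2$ and $\pm3$. So at least one of them lies in $\Psi$, and it contributes $+1$.

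Hence $\alpha(x)\geq2$, and $\alpha\notin\Delta_M$. This proves (B1). \qed

\subsection{Proof of (B2)}
Suppose that $w\in W_\chi$ negates a root $\alpha$ with $a_\alpha$ odd. Then $\chi_\alpha^2=1$, and $a_\alpha\geq3$ by (B1). By Lemma \ref{l:quadratic}, $p=2$ and $a_\alpha=2\kappa+1$, where $\kappa=v(2)<\infty$. In particular $q\geq8$. By Lemma \ref{l:relevant}(iii), $K_\alpha$ is stable under an automorphism of $\SL_2(\cO)$ which interchanges the two off-diagonal entries, up to units.

The map $k\mapsto\chi_\alpha(k_{11})$ is a character of $\SL_2(\fp^{\kappa+1})$, invariant under the diagonal torus. By (C2),
\begin{equation}\label{e:muformula}
\mu_\alpha(k)=\chi_\alpha(k_{11})\qquad\text{for }k\in K_\alpha\cap\SL_2(\fp^{\kappa+1}).
\end{equation}

For $r\geq1$, let $E_r\subseteq\Fq^2$ be the image of $K_\alpha\cap\SL_2(\fp^r)$ under $k\mapsto\varpi^{-r}(k_{12},k_{21})$ modulo $\fp$. The group $\Fq^\times$ acts on the two coordinates by $u^2$ and $u^{-2}$. These are simple $\mathbb F_2[\Fq^\times]$-modules. They are not isomorphic, because $q-1$ divides no number $2^i+1$ with $2^i<q$. By the symmetry above, $E_r$ is therefore $0$ or $\Fq^2$. Similarly,
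\[
E_0=(H_\alpha\cap u^+(\Fq))\times(H_\alpha\cap u^-(\Fq))
\]
is either $0$ or $\Fq^2$.

\begin{lemma}\label{l:Er}
$E_r=0$ for $0\leq r\leq\kappa$.
\end{lemma}

\begin{proof}
Suppose $E_r=\Fq^2$. Since $K_\alpha$ contains the diagonal torus, it contains elements
\[
k_x\equiv u^+(x)\quad(x\in\fp^r),\qquad k\equiv u^-(\varpi^r)\pmod{\fp^{r+1}}.
\]
We first find $k'\in K_\alpha$ with $k'\equiv u^-(y)$ modulo $\fp^{2\kappa-r+1}$ and $v(y)=2\kappa-r$. If $r=\kappa$, take $k'=k$. If $r<\kappa$, choose a unit $u=1+\zeta\varpi^{\kappa-r}$ with $v(u^2-1)=2\kappa-2r$. Any unit $\zeta$ will do for $r>0$, and for $r=0$ one residue class of units must be avoided. Then take
\[
k'=[t(u),k]=1+\begin{pmatrix}0&(u^2-1)k_{12}\\(u^{-2}-1)k_{21}&0\end{pmatrix}k^{-1}.
\]

The commutator $[k_x,k']$ is congruent to $[u^+(x),u^-(y)]$ modulo $\fp^{2\kappa+1}$. So it lies in $\SL_2(\fp^{2\kappa})$, and its upper left entry is congruent to $1+xy$. Since $\mu_\alpha$ is trivial on commutators, \eqref{e:muformula} gives $\chi_\alpha(1+xy)=1$ for all $x\in\fp^r$. This contradicts $a_\alpha=2\kappa+1$.
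\end{proof}

By Lemma \ref{l:Er} and induction on $r$, an element of $K_\alpha$ which is upper triangular modulo $\fp$ has both off-diagonal entries in $\fp^{\kappa+1}$. Put $s=\varpi^\kappa$ and $g=u^-(s)$. Then
\[
g\begin{pmatrix}u&x\\0&u^{-1}\end{pmatrix}g^{-1}
=\begin{pmatrix}u-sx&x\\s(u-u^{-1})-s^2x&u^{-1}+sx\end{pmatrix}.
\]
If this matrix lies in $K_\alpha$, then $x\in\fp^{\kappa+1}$ and $u^2\equiv1$ modulo $\fp$. When $u=1$, the value of $\mu_\alpha$ on it is $\chi_\alpha(1-sx)=1$, by \eqref{e:muformula}. So Lemma \ref{l:rankone}(i) applies to $g$, and every unit $u$ must occur. This contradiction proves (B2), and with it Theorem \ref{t:main}(ii). \qed

\subsection{Small residue fields: proof of Theorem \ref{t:main}(iii)}\label{ss:small}

\subsubsection{The cases $q=2$ and $q=4$}
Let $F$ be unramified over $\bQ_2$, and let $G=\SL_2$. Let $\chi$ be a character of $T(\cO)=\cOt$ of order two and conductor $3$. Then $W_\chi=W$, and (B2) fails. Put $R=\SL_2(\fp)$ and $\Gamma=N(\cO)R$.

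By \S\ref{ss:vector}, the algebra $\sH_0$ has a basis $h_1,h_s$. Both elements are supported in $\Gamma$, and only $h_1$ is supported in $T(\cO)R$. So the $q$-dimensional representation $\ind_J^{T(\cO)R}\mu^J$ is irreducible and extends to a representation $\omega$ of $\Gamma$. Moreover, $\ind_\Gamma^{G(\cO)}\omega$ is an irreducible constituent of $\ind_J^{G(\cO)}\mu^J$ which occurs once in $I_\chi$. By Proposition \ref{p:criterion}, it suffices to show that $\omega$ is induced from a character which extends $\chi$.

Let $R_0\subseteq R$ be the subgroup with off-diagonal entries in $\fp^2$. The restriction of $\mu^J$ to $R_0$ is invariant under $T(\cO)R$, so $R_0$ acts on $\omega$ by this character. If $q=2$, then $T(\cO)\subseteq R_0$ and $\Gamma$ is a pro-$2$ group. So $\omega$ is induced from a character of some subgroup $K$. This subgroup contains every element acting by a scalar, and we are done.

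Let $q=4$. Identify $R/R_0$ with $\mathbb F_4^2$ by $k\mapsto(k_{12}/2,k_{21}/2)$. The commutator pairing is $(-1)^{\tr(xy'+x'y)}$, and $\omega|_R$ is the corresponding Heisenberg representation. The subgroup
\[
\Lambda=\{(x,x^2)\mid x\in\mathbb F_4\}
\]
is Lagrangian and stable under $N(\cO)$. Its inverse image in $R$ splits $\omega$ into four eigenlines, which $\Gamma$ permutes transitively.

The group $T_q$ has order $3$ and has no nonzero fixed point on $\Lambda$. So it fixes exactly one of these lines, and that line is stable under $N(\cO)$. Let $K$ be its stabilizer in $\Gamma$, acting on it by $\mu$. Then $\omega=\ind_K^\Gamma\mu$. On $T(\cO)\cap R_0$ we have $\mu=\chi$. For $1\neq t\in T_q$ we have $\mu(t)=\tr\omega(t)=\chi(t)$, since $t$ fixes exactly one coset of $J$ in $T(\cO)R$. Thus $\mu$ extends $\chi$.

\subsubsection{The case $q=3$}
Let $G=\Sp_4$, with $T(\cO)=(\cOt)^2$ contained in the long root subgroup $\SL_2\times\SL_2$. Let $\eta$ be a character of $\cOt$ of conductor $2$ with $\eta(-1)=-1$. The character $\chi'=(\eta,\eta)$ is strongly parabolic, with Levi $\GL_2$. The pair $(K',\mu')$ attached to it in \S\ref{ss:K} has $K'\supseteq T(\cO)G(\fp)$, and $\mu'(k)=\eta(k_{11})$ on each factor $\SL_2(\fp)$.

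Let $g=\bigl(1,\mat2111\bigr)\in\SL_2(\cO)\times\SL_2(\cO)$. It centralizes $T_q=\{\pm1\}^2$, so $gT(\cO)g^{-1}\subseteq K'$. For $u\in1+\fp$, the upper left entry of $\mat2111t(u)\mat2111^{-1}$ is $2u-u^{-1}\in1+\fp^2$. Hence the conjugate pair $K=g^{-1}K'g$, $\mu(k)=\mu'(gkg^{-1})$ extends $\chi=(\eta,\epsilon)$, where $\epsilon$ is the quadratic character of conductor $1$.

The group $W_\chi$ is generated by the reflection in a long root $\alpha$ with $\chi_\alpha=\epsilon$, so (B1) fails. Nevertheless,
\[
\sH(G(F),K,\mu)\simeq\bC[\hT/W_{\chi'}]=\bC[(z_1z_2)^{\pm1},z_1+z_2]\simeq\bC[z_1^{\pm1},z_2+z_2^{-1}]=\bC[\hT/W_\chi].
\]
This completes the proof of Theorem \ref{t:main}. \qed

\begin{thebibliography}{AFMO24}

\bibitem[AFMO24]{AFMO} J.~D. Adler, J. Fintzen, M. Mishra and K. Ohara, \emph{Structure of Hecke algebras arising from types}, arXiv:2408.07801.

\bibitem[Ber84]{Bernstein} J. Bernstein, \emph{Le ``centre'' de Bernstein} (written by P. Deligne), in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, Paris, 1984.

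\bibitem[BT72]{BT} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local I}, Publ. Math. IH\'ES \textbf{41} (1972).

\bibitem[BH03]{BH} C.~J. Bushnell and G. Henniart, \emph{Generalized Whittaker models and the Bernstein center}, Amer. J. Math. \textbf{125} (2003).

\bibitem[BK98]{BK} C.~J. Bushnell and P.~C. Kutzko, \emph{Smooth representations of reductive $p$-adic groups: structure theory via types}, Proc. London Math. Soc. \textbf{77} (1998).

\bibitem[Fin21]{Fintzen} J. Fintzen, \emph{Types for tame $p$-adic groups}, Ann. of Math. \textbf{193} (2021).

\bibitem[How73]{Howe} R. Howe, \emph{On the principal series of $\GL_n$ over $p$-adic fields}, Trans. Amer. Math. Soc. \textbf{177} (1973).

\bibitem[HK80]{HK} R.~B. Howlett and R.~W. Kilmoyer, \emph{Principal series representations of finite groups with split BN pairs}, Comm. Algebra \textbf{8} (1980).

\bibitem[HL80]{HL} R.~B. Howlett and G.~I. Lehrer, \emph{Induced cuspidal representations and generalised Hecke rings}, Invent. Math. \textbf{58} (1980).

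\bibitem[KS12]{KS} M. Kamgarpour and T. Schedler, \emph{Ramified Satake isomorphisms for strongly parabolic characters}, arXiv:1210.1051.

\bibitem[KS15]{KSgeom} M. Kamgarpour and T. Schedler, \emph{Geometrization of principal series representations of reductive groups}, Ann. Inst. Fourier \textbf{65} (2015).

\bibitem[Kap69]{Kaplansky} I. Kaplansky, \emph{Fields and rings}, University of Chicago Press, 1969.

\bibitem[KY17]{KY} J.-L. Kim and J.-K. Yu, \emph{Construction of tame types}, in: Representation theory, number theory, and invariant theory, Progr. Math. \textbf{323}, 2017.

\bibitem[LS87]{LS} R.~P. Langlands and D. Shelstad, \emph{On the definition of transfer factors}, Math. Ann. \textbf{278} (1987).

\bibitem[Li26]{Li} S. Li, \emph{Base change fundamental lemma for Bernstein centers of principal series blocks}, arXiv:2602.12336.

\bibitem[MP20]{MP} M. Mishra and B. Pattanayak, \emph{Principal series component of Gelfand--Graev representation}, arXiv:2010.13341.

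\bibitem[Mor93]{Morris} L. Morris, \emph{Tamely ramified intertwining algebras}, Invent. Math. \textbf{114} (1993).

\bibitem[Ric26]{Ricci} G. Ricci, \emph{Formal degree of principal series of quasi-split groups}, arXiv:2604.14823.

\bibitem[Roc98]{Roche98} A. Roche, \emph{Types and Hecke algebras for principal series representations of split reductive $p$-adic groups}, Ann. Sci. \'Ecole Norm. Sup. \textbf{31} (1998).

\bibitem[Roc09]{Roche09} A. Roche, \emph{The Bernstein decomposition and the Bernstein centre}, in: Ottawa lectures on admissible representations of reductive $p$-adic groups, Fields Inst. Monogr. \textbf{26}, 2009.

\bibitem[Sat63]{Satake} I. Satake, \emph{Theory of spherical functions on reductive algebraic groups over $p$-adic fields}, Publ. Math. IH\'ES \textbf{18} (1963).

\bibitem[Ste68]{Steinberg} R. Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

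\end{thebibliography}

\end{document}
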